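# On the Distance One Problem for Labelled Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two states of a labelled Markov chain have total variation distance one exactly when a single run almost surely reveals in which of them it started. For a labelled Markov decision process, the distance one problem asks whether some strategy puts two given states at distance one. For memoryless strategies, Kiefer and Tang showed that this problem is NP-hard and in ∃ℝ, and its complexity has remained open. We prove that it is NP-complete. We also solve the problem for general strategies, both for the total variation distance and for the probabilistic bisimilarity distance. In both cases it is EXPTIME-complete, and finite memory suffices. Our starting point is a perturbation with which Fatmi, Kiefer, Parker and van Breugel exhibit discontinuities of the bisimilarity distance. We let the strategy carry out such a perturbation.

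## 1 Introduction

*Behavioural distances* express, by a number between zero and one, how differently two states of a labelled Markov chain behave. The *total variation distance* compares the distributions on label sequences that the states generate. The *probabilistic bisimilarity distance* (*bisimilarity distance* for short) of Desharnais et al. [5] also takes branching into account, and vanishes on the states that are bisimilar in the sense of Larsen and Skou [13]. At the other extreme, total variation distance one means that an observer can almost surely infer the initial state from one run. Distance one can be decided in polynomial time, as shown by Chen and Kiefer [4] for the first distance and by Tang and van Breugel [18] for the second.

In a *labelled Markov decision process* (MDP), the distances depend on the strategy that resolves the nondeterminism. The *distance one problem* asks whether some strategy puts two given states at distance one. If the initial state is a secret, the total variation version asks whether some scheduler leaks the secret completely.

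**Example 1.** State $s$ moves to a state $u$ with three actions. The first two lead to states labelled *heads* and *tails*, which return to $u$. The third leads to a sink labelled *stop*. State $t$ moves with probability $\frac14$ to each of four copies of this gadget, in which the action probabilities are frozen at
$$(1,0,0),\qquad(\tfrac12,\tfrac12,0),\qquad(0,1,0),\qquad(\tfrac13,\tfrac13,\tfrac13).$$
All other states share one label. Suppose that $u$ plays $(p,1-p,0)$. Then both distances between $s$ and $t$ are $\frac34$ if $p\in\{0,\frac12,1\}$. By the law of large numbers, they are $1$ for every other $p$. So the deterministic and uniform memoryless strategies fail, but a small perturbation of the first two probabilities succeeds. The perturbation must avoid the third action: if it is used, both states can reach *stop* along the same labels. ◀

Kiefer and Tang [10] asked, for each of the two distances, whether a memoryless strategy can make it zero, positive, one, or less than one. They classified seven of these eight problems. The remaining one, total variation distance one, was shown to be NP-hard and in ∃ℝ, the class of the existential theory of the reals. This gap is listed as an open question in the compendium [16]. Its two neighbours, total variation distance zero and less than one, are ∃ℝ-complete [10].

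For general strategies, total variation distance zero is undecidable [8]. Bisimilarity distance zero and less than one are EXPTIME-complete, and positive bisimilarity distance is in P [11, 12]. To our knowledge, decidability of distance one has not been established for either distance.

Recently, Fatmi, Kiefer, Parker and van Breugel [7] characterized the continuity of the bisimilarity distance of labelled Markov chains. To produce discontinuities, they give every state its own integer index and shift probability $\mathit{index}\cdot\varepsilon$ between its transitions. This one perturbation separates all distinct bisimilar states at once, and its effect is read off from closed communication classes.

In this paper, we use that idea to settle the three remaining cases of the distance one problem; see Table 1. A randomised strategy can perturb transition probabilities, but only along available actions, and Example 1 shows that some actions must be left out. We show that selecting the actions is the only difficult part, since suitable indices then supply the probabilities.

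| Distance | Memoryless strategies | General strategies |
|---|---|---|
| total variation | **NP-complete** (Theorem 7) | **EXPTIME-complete** (Theorem 14) |
| bisimilarity | NP-complete [10] | **EXPTIME-complete** (Theorem 14) |

*Table 1. The distance one problem. The entries in bold are proved here.*

Several other ideas come from earlier work. Randomised strategies that witness non-bisimilarity are constructed in [10, 11], and equivalence under all perturbations that add no transitions is studied in [6]. Vector spaces spanned by trace probabilities under varying strategies appear in [8, 10]. Knowledge sets, nested fixed points over them, and hardness proofs that secretly monitor one tape cell are familiar from games of imperfect information [2, 15]. The closest result we know for general strategies is that of Lefaucheux [14], who proves EXPTIME-completeness of a related distinguishability problem in fault diagnosis. There the controller acts on observations, whereas our strategies see the states.

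We proceed as follows. Section 2 fixes notation and Section 3 recalls the distances. Section 4 treats memoryless strategies. Section 5 characterizes distance one for general strategies, Section 6 derives an algorithm, and Section 7 gives a matching lower bound. Section 8 concludes. Proofs that are sketched in the main text are given in full in the appendices.

## 2 Preliminaries

We write $\mathcal D(X)$ for the set of finitely supported probability distributions on $X$, and $\mu\cdot f$ for $\sum_x\mu(x)f(x)$. A *coupling* of $\mu,\nu\in\mathcal D(X)$ is a distribution on $X\times X$ with marginals $\mu$ and $\nu$. The couplings form the set $\Omega(\mu,\nu)$.

A *labelled Markov chain* $\langle S,L,\tau,\ell\rangle$ has a countable set $S$ of states, a finite set $L$ of labels, and functions $\tau:S\to\mathcal D(S)$ and $\ell:S\to L$. A *path* is a finite sequence of states joined by transitions of positive probability. Its *trace* is its sequence of labels. A *closed communication class* is a bottom strongly connected component.

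An initial state or distribution $\mu$ induces a probability measure $\Pr_\mu$ on $L^\omega$. We abbreviate $\Pr_\mu(wL^\omega)$ to $\Pr_\mu(w)$, and write $\mu\equiv\nu$ if $\Pr_\mu=\Pr_\nu$. *Bisimilarity* $\sim$ is the largest equivalence relation such that $u\sim v$ implies $\ell(u)=\ell(v)$ and $\tau(u)(E)=\tau(v)(E)$ for each equivalence class $E$.

An *MDP* $\mathcal M=\langle S,\mathit{Act},L,\varphi,\ell\rangle$ has finitely many states, actions and labels. Each state $u$ has a label $\ell(u)$ and a nonempty set $\mathit{Act}(u)$ of actions. Each $m\in\mathit{Act}(u)$ has a distribution $\varphi(u,m)\in\mathcal D(S)$, whose probabilities are rationals written in binary.

A *history* is a sequence $h=u_0m_1u_1\cdots m_ku_k$ with $\varphi(u_{i-1},m_i)(u_i)>0$ for all $i$. Its trace is $\ell(u_0)\cdots\ell(u_k)$, and $\mathrm{last}(h)=u_k$. A *(general) strategy* $\alpha$ maps each history $h$ to a distribution on $\mathit{Act}(\mathrm{last}(h))$. As in [12], it induces a labelled Markov chain $\mathcal M(\alpha)$ on histories. There, $h$ has label $\ell(\mathrm{last}(h))$ and moves to $hmv$ with probability $\alpha(h)(m)\,\varphi(\mathrm{last}(h),m)(v)$.

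A strategy has *finite memory* if $\alpha(h)$ depends only on $\mathrm{last}(h)$ and on the state of a fixed deterministic finite automaton after reading $h$. These pairs form a finite chain, the *folding* of $\mathcal M(\alpha)$. A strategy is *memoryless* if $\alpha(h)$ depends only on $\mathrm{last}(h)$. Its folding then has state space $S$.

## 3 Total Variation and Bisimilarity Distances

**Definition 2.** The *total variation distance* is $d_{\mathrm{tv}}(u,v)=\sup_E|\Pr_u(E)-\Pr_v(E)|$, where $E$ ranges over the measurable subsets of $L^\omega$. The *bisimilarity distance* $d_{\mathrm{pb}}:S\times S\to[0,1]$ is the least fixed point of
$$\Delta(e)(u,v)=\begin{cases}1&\text{if }\ell(u)\ne\ell(v),\\ \min_{\omega\in\Omega(\tau(u),\tau(v))}\omega\cdot e&\text{otherwise.}\end{cases}$$

Thus $d_{\mathrm{tv}}(u,v)=1$ if and only if $\Pr_u$ and $\Pr_v$ are mutually singular. We use the following known results.

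**Theorem 3.** *Let $s,t$ be states of a finite labelled Markov chain.*

- a. ([4]) *$d_{\mathrm{tv}}(s,t)<1$ if and only if there are a word $w$ and distributions $x\equiv y$ such that every state in the support of $x$ (resp. $y$) ends a path from $s$ (resp. $t$) with trace $w$.*
- b. ([4]) *For rational probabilities, $d_{\mathrm{tv}}(s,t)=1$ can be decided in polynomial time.*
- c. ([18]) *$d_{\mathrm{pb}}(s,t)<1$ if and only if there are paths from $s$ and $t$ that have the same trace and end in bisimilar states.*
- d. ([3]) *$d_{\mathrm{tv}}(s,t)\le d_{\mathrm{pb}}(s,t)$.*

General strategies induce infinite chains, for which we need two elementary facts.

**Proposition 4.** *Let $d\in\{d_{\mathrm{tv}},d_{\mathrm{pb}}\}$ and $d(s,t)=1$. If two paths from $s$ and $t$ have the same trace and end in $u$ and $v$, then $d(u,v)=1$.*

*Proof.* By induction, it suffices to treat $\ell(s)=\ell(t)=a$ and successors $u$ of $s$ and $v$ of $t$. For $d_{\mathrm{tv}}$, take $E$ with $\Pr_s(E)=1$ and $\Pr_t(E)=0$. The event $\{\xi\mid a\xi\in E\}$ has probability $1$ from $u$ and $0$ from $v$. For $d_{\mathrm{pb}}$, the product coupling $\omega$ satisfies $\omega\cdot d_{\mathrm{pb}}\ge d_{\mathrm{pb}}(s,t)=1$ and $\omega(u,v)>0$. ∎

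**Proposition 5.** *Let $\alpha$ have finite memory. Folding $\mathcal M(\alpha)$ preserves $d_{\mathrm{tv}}$ and does not increase $d_{\mathrm{pb}}$.*

*Proof.* The map $h\mapsto\hat h$ to the folding preserves labels and maps transition distributions to transition distributions. Hence it preserves trace distributions and maps couplings to couplings. By induction, $\Delta^k(0)(\hat h,\hat g)\le d_{\mathrm{pb}}(h,g)$ for all $k$. In the finite folding, $\Delta^k(0)$ converges to $d_{\mathrm{pb}}$, since $\Delta$ is monotone and nonexpansive. ∎

From now on, we fix an MDP $\mathcal M$ and states $s\neq t$ with $\ell(s)=\ell(t)$, the other cases being trivial. In [10], the total variation problem is stated for two initial distributions. Adding two equally labelled states that move to these distributions reduces that version to ours.

## 4 Memoryless Strategies

The *support* of a memoryless strategy is the function $c$ that maps each state $u$ to the set of actions played there with positive probability. Given $c$, fix a default action $m_u\in c(u)$ for each $u$. Let
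$$N=2|S|\,4^{|S|}\qquad\text{and}\qquad\varepsilon=\frac1{4N^3|\mathit{Act}|}.$$
An *index function* assigns a number $\mathrm{index}(u,m)\in\{1,\dots,4N^3\}$ to each $u\in S$ and $m\in c(u)\setminus\{m_u\}$. It defines the strategy $\alpha_{\mathrm{index}}$ that plays such an $m$ with probability $\mathrm{index}(u,m)\cdot\varepsilon$, and $m_u$ with the remaining probability. This strategy has support $c$.

**Theorem 6.** *If some memoryless strategy with support $c$ achieves $d_{\mathrm{tv}}(s,t)=1$, then so does $\alpha_{\mathrm{index}}$ for at least half of the index functions.*

*Proof Sketch.* The criterion in Theorem 3a involves inequalities, as $x$ and $y$ must be nonnegative. We replace it by equations. To this end, we annotate each state with the sets of states that are reachable from $s$ and $t$ along the trace so far. The annotated chain has at most $N$ states, and its graph depends only on $c$.

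The distance is less than one exactly when two of its closed communication classes, one on either side, have trace equivalent stationary distributions. Hence all failing strategies with support $c$ are zeros of one polynomial of degree at most $2N^3$, chosen not to vanish at the given strategy. At most half of the index functions yield a zero. See Appendix A. ∎

**Theorem 7.** *The distance one problem for $d_{\mathrm{tv}}$ and memoryless strategies is NP-complete.*

*Proof.* NP-hardness is proved in [10]. For membership, guess a support and an index function. Both have polynomial size, because $\log N=O(|S|)$. Then apply Theorem 3b to the folding of $\mathcal M(\alpha_{\mathrm{index}})$. By Theorem 6, some guess succeeds on every positive instance. ∎

In particular, the problem is not ∃ℝ-hard unless NP = ∃ℝ.

## 5 General Strategies

A general strategy knows whether the run started in $s$ or in $t$. After duplicating the MDP, we may therefore assume that $S$ is the disjoint union of a *left* part $S^{\mathsf l}\ni s$ and a *right* part $S^{\mathsf r}\ni t$, with no transitions between them.

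A *knowledge set* is a possibly empty set $K\subseteq S$ of equally labelled states. It represents the states that an observer of the trace considers possible. We write $\mathcal K$ for the set of knowledge sets, $K^{\mathsf l}=K\cap S^{\mathsf l}$ and $K^{\mathsf r}=K\cap S^{\mathsf r}$. We call $K$ *trivial* if $K^{\mathsf l}$ or $K^{\mathsf r}$ is empty.

A *choice* $c$ for $K$ assigns a nonempty set $c(u)\subseteq\mathit{Act}(u)$ to each $u\in K$. For $a\in L$, let
$$\mathrm{Post}(K,c,a)=\{\,v\mid \ell(v)=a\text{ and }\varphi(u,m)(v)>0\text{ for some }u\in K,\ m\in c(u)\,\}.$$
For $W\subseteq\mathcal K$, the choice $c$ is *$W$-safe* if $\mathrm{Post}(K,c,a)\in W$ for all $a\in L$.

We now define when safe choices can separate the two sides of $K$ in finitely many steps. For the bisimilarity distance, we track the pairs that can be matched whichever allowed actions are played. For $R\subseteq S\times S$, let $\mathrm{Step}(K,c,R)$ be the set of pairs $(u,v)\in K^{\mathsf l}\times K^{\mathsf r}$ such that
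$$\forall m\in c(u)\ \ \forall m'\in c(v)\ \ \exists\omega\in\Omega(\varphi(u,m),\varphi(v,m')):\ \mathrm{support}(\omega)\subseteq R.$$

**Definition 8.** The sets $\mathrm{Rel}_W(K)$, for $K\in\mathcal K$, are the least sets of relations such that

- $K^{\mathsf l}\times K^{\mathsf r}\in\mathrm{Rel}_W(K)$, and
- if $c$ is a $W$-safe choice for $K$ and $R_a\in\mathrm{Rel}_W(\mathrm{Post}(K,c,a))$ for each $a\in L$, then $\mathrm{Step}(K,c,\bigcup_aR_a)\in\mathrm{Rel}_W(K)$.

We call $K$ *$d_{\mathrm{pb}}$-separable in $W$* if $\varnothing\in\mathrm{Rel}_W(K)$.

For the total variation distance, we track probabilities of words instead.

**Definition 9.** The sets $\mathrm{Test}_W(K)$, for $K\in\mathcal K$, are the least sets of functions $K\to[0,1]$ such that

- the constant function $1$ is in $\mathrm{Test}_W(K)$, and
- if $c$ is a $W$-safe choice for $K$, $\theta(u)\in c(u)$ for each $u\in K$, $a\in L$, and $f\in\mathrm{Test}_W(\mathrm{Post}(K,c,a))$, then $\mathrm{Test}_W(K)$ contains
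$$P_\theta f:\ u\mapsto\sum_{v\in\mathrm{Post}(K,c,a)}\varphi(u,\theta(u))(v)\,f(v).$$

We call $K$ *$d_{\mathrm{tv}}$-separable in $W$* if for all $x\in\mathcal D(K^{\mathsf l})$ and $y\in\mathcal D(K^{\mathsf r})$ there is $f\in\mathrm{Test}_W(K)$ with $x\cdot f\ne y\cdot f$.

For either distance $d$, let $B_d(W)$ be the set of knowledge sets that are $d$-separable in $W$. Enlarging $W$ only adds safe choices, so $B_d$ is monotone. We denote its greatest fixed point by $\beta_d$. All trivial knowledge sets belong to $\beta_d$.

**Theorem 10.** *For $d\in\{d_{\mathrm{tv}},d_{\mathrm{pb}}\}$, the following are equivalent.*

- a. *Some strategy achieves $d(s,t)=1$.*
- b. *$\{s,t\}\in\beta_d$.*
- c. *Some finite-memory strategy achieves $d(s,t)=1$.*

*For $d_{\mathrm{tv}}$, the strategy in c can be chosen deterministic.*

*Proof Sketch.* "a ⇒ b": Let $W$ consist of the knowledge sets that occur under the strategy. If one of them were not separable in $W$, two histories with the same trace would have distance less than one, contrary to Proposition 4. Hence $W\subseteq B_d(W)$, and so $W\subseteq\beta_d$.

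"b ⇒ c": For each $K\in\beta_d$ we construct a finite plan that stays in $\beta_d$, and we execute these plans in succession. For $d_{\mathrm{pb}}$, the plan follows a derivation of the empty relation. Each state-action pair receives its own index, and allowed actions other than a default are played with probability $\varepsilon^{\mathrm{index}}$, for a suitable $\varepsilon$. Contributions of different actions then cannot cancel, so all pairs are separated simultaneously. For $d_{\mathrm{tv}}$, compactness yields plans that halve the Hellinger affinity of the two sides. See Appendices B and C. ∎

**Example 11.** Let $s$ and $t$ each toss a fair coin and show the result. The right side then enters a state $v_{\mathit{heads}}$ or $v_{\mathit{tails}}$, and from there a sink that repeats the result. The left side enters a single state $u$, labelled like the $v$'s, where it chooses between a *heads* sink and a *tails* sink. A knowledge set made of a left and a right sink is never separable. So the only $\beta_d$-safe choice for $\{u,v_{\mathit{heads}}\}$ is *tails*, and the only one for $\{u,v_{\mathit{tails}}\}$ is *heads*. These choices achieve distance one, whereas no memoryless strategy does. ◀

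## 6 Algorithm for Deciding Distance One

Theorem 10 reduces the problem to the following computation.

**Algorithm 1: Distance one**

```
Input:  an MDP, states s and t, and a distance d
Output: whether some general strategy achieves d(s,t) = 1
1  W ← 𝒦
2  repeat
3      W_old ← W
4      W ← { K ∈ 𝒦 | K is d-separable in W_old }
5  until W = W_old
6  return whether {s,t} ∈ W
```

**Proposition 12.** *Given $W$, the set $B_d(W)$ can be computed in time exponential in the size of the MDP.*

*Proof.* There are at most $2^{|S|}$ knowledge sets, each with at most $2^{|S||\mathit{Act}|}$ choices.

For $d_{\mathrm{pb}}$, apply the rules of Definition 8 until nothing changes. At most $2^{|S|+|S|^2}$ pairs $(K,R)$ are derived. An instance of the second rule is determined by $K$, $c$ and $\bigcup_aR_a$, because the sets $\mathrm{Post}(K,c,a)$ are disjoint. So there are exponentially many instances, and each is evaluated by linear programming.

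For $d_{\mathrm{tv}}$, store linearly independent tests for each nonempty $K$, starting with $1$. Repeatedly apply the second rule of Definition 9 to the stored tests, and store a result whenever it enlarges the span. The rule is linear in $f$, so the final spans contain all tests. At most $|S|2^{|S|}$ tests are stored. Each arises from at most that many rule applications, and thus has exponentially many bits. Finally, $K$ is not separable exactly when there are $x\in\mathcal D(K^{\mathsf l})$ and $y\in\mathcal D(K^{\mathsf r})$ with $x\cdot f=y\cdot f$ for all tests $f$ stored for $K$. This is a linear program of exponential bit size. ∎

**Theorem 13.** *Algorithm 1 decides the distance one problem for general strategies in exponential time.*

*Proof.* As $B_d$ is monotone, $W$ decreases to $\beta_d$ within $|\mathcal K|+1$ iterations. The result follows from Theorem 10 and Proposition 12. ∎

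## 7 Hardness

**Theorem 14.** *For both distances, the distance one problem for general strategies is EXPTIME-complete. This holds even if the right part is a labelled Markov chain.*

*Proof.* Membership is Theorem 13. For hardness, fix a polynomial-space alternating Turing machine that halts on every branch and accepts an EXPTIME-complete language [1]. Let $x_1\cdots x_n$ be the input, padded to the space bound. We assume that every non-halting state has a transition for every symbol, and that a move off the tape leaves the head in place.

A *step* is a tuple $e=(q,i,b,q',i',b')$ such that the machine, in state $q$ and reading $b$ in cell $i$, can write $b'$, enter $q'$ and move to cell $i'$. A sequence of steps is *honest* if each step reads the symbol last written to its cell, or the input symbol if the cell has not been written. The labels are the steps, *start*, *end* and *fail*. Both $s$ and $t$ have label *start*, and each side has its own sinks labelled *end* and *fail*.

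*The left part* has a state $e$ with label $e$ for each step. Its *position* is $(q',i')$. The position of $s$ is $(q_0,1)$, where $q_0$ is the initial state. At position $(q,i)$ the actions are as follows.

- If $q$ is accepting, the only action leads to *end*. If $q$ is rejecting, it leads to *fail*.
- If $q$ is existential, there is an action for each step $e=(q,i,\dots)$. It leads to $e$ and to *end* with probability $\frac12$ each.
- If $q$ is universal, there is an action for each symbol $b$. It leads to *end* with probability $\frac12$, and otherwise to a uniformly chosen step $(q,i,b,\dots)$.

*The right part* monitors one cell. It has states $(e,j,z)$ and $(e,\mathit{lie})$ with label $e$, where $j$ is a cell and $z$ a symbol. Let $\mathrm{Succ}(j,z)$ contain the *fail* sink and, for each step $e=(q,i,b,q',i',b')$, the state
$$(e,j,z)\ \text{ if }i\ne j,\qquad(e,j,b')\ \text{ if }i=j,\ b=z,\qquad(e,\mathit{lie})\ \text{ if }i=j,\ b\ne z.$$
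State $(e,j,z)$ moves uniformly to $\mathrm{Succ}(j,z)$, state $t$ moves uniformly to $\bigcup_j\mathrm{Succ}(j,x_j)$, and $(e,\mathit{lie})$ moves uniformly to the two sinks. For a sequence $w$ of steps, the construction gives:

1. If $w$ is honest, then $\Pr_t(\mathit{start}\,w\,\mathit{end})=0$ and $\Pr_t(\mathit{start}\,w\,\mathit{fail})>0$.
2. If $w$ is dishonest and all its proper prefixes are honest, then both probabilities are positive.

Suppose that the machine accepts. Consider the finite-memory strategy that stores the configuration, always names the true symbol, and picks accepting successors in existential states. From $s$, the trace is almost surely $\mathit{start}\,w\,\mathit{end}^\omega$ for an honest $w$. By 1, $d_{\mathrm{tv}}(s,t)=1$. By Theorem 3d and Proposition 5, also $d_{\mathrm{pb}}(s,t)=1$.

Suppose that the machine rejects, and take any strategy. If a dishonest sequence has positive probability from $s$, take a shortest one. The left side then enters a sink with positive probability, and by 2 the right side can match it. Otherwise, only true symbols are named. Then the left side follows rejecting configurations with positive probability until it reaches *fail*, and by 1 the right side can match this.

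In either case, two histories with the same trace end in equally labelled sinks. They have distance zero, so $d(s,t)<1$ for both distances by Proposition 4. ∎

## 8 Conclusions and Future Work

The perturbations that make the bisimilarity distance discontinuous in [7] can be put to work by a strategy. For memoryless strategies this yields short witnesses of total variation distance one, which completes the classification in [10]. For general strategies, distance one is characterized by a fixed point on knowledge sets and is EXPTIME-complete for both distances.

Three questions remain. For a given support, Theorem 6 provides a randomised polynomial-time test, and we do not know a deterministic one. We have not bounded the memory needed for the total variation distance. Finally, our results do not decide whether the supremum of the distance over all strategies is one, when that supremum need not be attained.

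## A Closed Communication Classes

In this appendix the MDP is not duplicated. Let $\alpha$ be a memoryless strategy with support $c$, and let $\tau_\alpha$ be the transition function of its folding.

For a nonempty word $w$, let $U_w$ and $V_w$ be the sets of last states of the paths with trace $w$ from $s$ and $t$, respectively. For $U\subseteq S$, let $Ua$ be the set of successors of states in $U$ that have label $a$. These sets depend only on $c$.

The *annotated chain* $\mathcal A_\alpha$ has left states $(\mathsf l,u,U_w,V_w)$ with $u\in U_w$, and right states $(\mathsf r,v,U_w,V_w)$ with $v\in V_w$. State $(i,u,U,V)$ has label $(U,V)$. It moves to $(i,u',Ua,Va)$, where $a=\ell(u')$, with probability $\tau_\alpha(u)(u')$.

This chain has at most $N$ states. Its closed communication classes depend only on $c$, and each lies on one side. We write $\pi_C$ for the stationary distribution of such a class $C$.

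**Proposition 15.** *Under $\alpha$, we have $d_{\mathrm{tv}}(s,t)<1$ if and only if $\pi_C\equiv\pi_{C'}$ in $\mathcal A_\alpha$ for some left closed communication class $C$ and some right one $C'$.*

*Proof.* All states in $U_w\cup V_w$ have the same label. So the annotated trace determines the original trace. Conversely, the original trace and the first annotation determine the annotated trace.

Suppose that $\pi_C\equiv\pi_{C'}$. Condition both distributions on a first label $(U_w,V_w)$ of positive probability, and drop the annotations. This gives trace equivalent distributions on $U_w$ and $V_w$. By Theorem 3a, $d_{\mathrm{tv}}(s,t)<1$.

Suppose that $d_{\mathrm{tv}}(s,t)<1$. Theorem 3a gives trace equivalent distributions on some $U_w$ and $V_w$. Annotating them with $(U_w,V_w)$ gives a left distribution $x$ and a right distribution $y$ with $x\equiv y$ in $\mathcal A_\alpha$. Let $P$ be the transition matrix of $\mathcal A_\alpha$. Discarding the first $k$ labels shows that $xP^k\equiv yP^k$ for all $k$. The Cesàro limits of these two sequences are stationary and trace equivalent. Hence
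$$\sum_{C\text{ left}}\lambda_C\,\pi_C\ \equiv\sum_{C'\text{ right}}\lambda_{C'}\,\pi_{C'}\tag{1}$$
for two convex combinations.

For a closed communication class $D$, let $G_D$ be the set of infinite annotated traces in which every finite word $w$ has limiting frequency $\Pr_{\pi_D}(w)$. By the ergodic theorem for finite irreducible chains, $\Pr_{\pi_D}(G_D)=1$. Pick a left class $C$ with $\lambda_C>0$. By (1), some right class $C'$ has $\Pr_{\pi_{C'}}(G_C)>0$. Thus $G_C\cap G_{C'}\ne\varnothing$. The frequencies in a common element show that $\Pr_{\pi_C}(w)=\Pr_{\pi_{C'}}(w)$ for all $w$. ∎

*Proof of Theorem 6.* We regard the probabilities $\alpha(u)(m)$ with $m\in c(u)\setminus\{m_u\}$ as variables. The entries of $P$ are affine in them.

For a closed communication class $C$, let $P_C$ be the restriction of $P$ to $C$, and let $\rho_C$ be the diagonal of the adjugate of $I-P_C$. Its entries are polynomials of degree less than $|C|$. At every strategy with support $c$, the matrix $I-P_C$ has rank $|C|-1$. Its right kernel is spanned by the all-ones vector $\mathbf 1$ and its left kernel by $\pi_C$. So the adjugate is a nonzero multiple of $\mathbf 1\pi_C$. That is, $\rho_C=\rho_C(C)\,\pi_C$, where the sum $\rho_C(C)$ of the entries is nonzero.

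For a left class $C$, a right class $C'$ and an annotated word $w$, let
$$f_{C,C',w}=\rho_{C'}(C')\sum_{q\in C}\rho_C(q)\Pr\nolimits_q(w)\ -\ \rho_C(C)\sum_{q\in C'}\rho_{C'}(q)\Pr\nolimits_q(w).$$
This polynomial has degree at most $|C|+|C'|+|w|\le N+|w|$. At a strategy with support $c$, it vanishes exactly when $\Pr_{\pi_C}(w)=\Pr_{\pi_{C'}}(w)$.

Let $\alpha^*$ have support $c$ and achieve distance one. By Proposition 15, $\pi_C\not\equiv\pi_{C'}$ under $\alpha^*$ for every pair $(C,C')$. In a chain with at most $N$ states, inequivalent distributions differ on a word of length at most $N$ [19]. Choose such a word for each pair, and let $F$ be the product of the corresponding polynomials. Then $F(\alpha^*)\ne0$ and $\deg F\le 2N^3$.

By Proposition 15, every strategy $\alpha$ with support $c$ and $F(\alpha)\ne0$ achieves distance one. The strategies $\alpha_{\mathrm{index}}$ form a grid with $4N^3$ values per variable. By the Schwartz–Zippel lemma [17], $F$ vanishes on at most a fraction $\deg F/(4N^3)\le\frac12$ of this grid. ∎

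## B From Strategies to Knowledge Sets

We return to the setting of Section 5. Fix a strategy $\alpha$. For $w\in\ell(s)L^*$, let $H_w$ be the set of histories with trace $w$ that are reachable from $s$ or $t$ in $\mathcal M(\alpha)$. Define
$$K_w=\{\mathrm{last}(h)\mid h\in H_w\},\qquad c_w(u)=\bigcup_{h\in H_w,\ \mathrm{last}(h)=u}\mathrm{support}(\alpha(h)),$$
and let $W$ be the set of all $K_w$. Then $K_{\ell(s)}=\{s,t\}$ and $K_{wa}=\mathrm{Post}(K_w,c_w,a)$. In particular, $c_w$ is a $W$-safe choice for $K_w$.

**Lemma 16.** *If $\alpha$ achieves $d_{\mathrm{pb}}(s,t)=1$, then every $K_w$ is $d_{\mathrm{pb}}$-separable in $W$.*

*Proof.* Define
$$R^0_w=K_w^{\mathsf l}\times K_w^{\mathsf r},\qquad R^{k+1}_w=\mathrm{Step}\Big(K_w,c_w,\bigcup_aR^k_{wa}\Big).$$
By induction, $R^k_w\in\mathrm{Rel}_W(K_w)$ and $R_w^{k+1}\subseteq R_w^k$. So for each $w$ the sequence is eventually constant, with some value $R_w\in\mathrm{Rel}_W(K_w)$. Since $L$ is finite,
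$$R_w=\mathrm{Step}\Big(K_w,c_w,\bigcup_aR_{wa}\Big).\tag{2}$$
It remains to show that $R_w$ is empty.

Put $e(h,g)=0$ if $h,g\in H_w$ and $(\mathrm{last}(h),\mathrm{last}(g))\in R_w$ for some $w$. Put $e(h,g)=1$ otherwise. Consider a pair of the first kind, with last states $u$ and $v$. For all actions $m$ and $m'$ played at $h$ and $g$, equation (2) provides a coupling $\omega_{m,m'}$ of $\varphi(u,m)$ and $\varphi(v,m')$ supported in $\bigcup_aR_{wa}$. Then
$$\omega(hmu',gm'v')=\alpha(h)(m)\,\alpha(g)(m')\,\omega_{m,m'}(u',v')$$
couples the transitions of $h$ and $g$, and $\omega\cdot e=0$. Hence $\Delta(e)\le e$, and the Knaster–Tarski theorem gives $d_{\mathrm{pb}}\le e$.

A pair in $R_w$ would therefore give a left and a right history with trace $w$ and distance zero. This contradicts Proposition 4. ∎

**Lemma 17.** *If $\alpha$ achieves $d_{\mathrm{tv}}(s,t)=1$, then every $K_w$ is $d_{\mathrm{tv}}$-separable in $W$.*

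*Proof.* Towards a contradiction, let $x\in\mathcal D(K^{\mathsf l}_{w_0})$ and $y\in\mathcal D(K^{\mathsf r}_{w_0})$ agree on all of $\mathrm{Test}_W(K_{w_0})$. For each $u\in K_{w_0}$, pick $h_u\in H_{w_0}$ ending in $u$.

Give $h_u$ the weight $\zeta(h_u)=x(u)$ if $u$ is a left state, and $\zeta(h_u)=-y(u)$ if it is a right state. The other histories in $H_{w_0}$ get weight zero. Propagate the weights by
$$\zeta(hmv)=\zeta(h)\,\alpha(h)(m)\,\varphi(\mathrm{last}(h),m)(v).$$
For $w\in w_0L^*$, let $z_w(u)$ be the total weight of the histories in $H_w$ that end in $u$. We show by induction on $w$ that
$$z_w\cdot f=0\quad\text{for all }f\in\mathrm{Test}_W(K_w).\tag{3}$$

For $w_0$ this is our assumption. Suppose that it holds for $w$. Histories that end in the same state lie on the same side, so their weights do not have opposite signs. Hence there are $\sigma(u)\in\mathcal D(c_w(u))$ with
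$$\sum_{h\in H_w,\ \mathrm{last}(h)=u}\zeta(h)\,\alpha(h)=z_w(u)\,\sigma(u).$$
Let $f\in\mathrm{Test}_W(K_{wa})$, and let $\theta$ range over the functions with $\theta(u)\in c_w(u)$ for all $u\in K_w$. Then
$$z_{wa}\cdot f=\sum_{u,m,v}z_w(u)\,\sigma(u)(m)\,\varphi(u,m)(v)\,f(v)=\sum_\theta\Big(\prod_u\sigma(u)(\theta(u))\Big)\,z_w\cdot P_\theta f=0,$$
because $P_\theta f\in\mathrm{Test}_W(K_w)$. This proves (3).

Taking $f=1$ in (3) shows that the probability measures $\sum_ux(u)\Pr_{h_u}$ and $\sum_vy(v)\Pr_{h_v}$ agree on all cylinders, so they are equal. However, by Proposition 4, each $\Pr_{h_u}$ on the left is singular to each $\Pr_{h_v}$ on the right. The two finite mixtures are thus mutually singular, a contradiction. ∎

## C From Knowledge Sets to Strategies

Fix a distance $d$ and write $\beta=\beta_d$. A *plan* for $K\in\beta$ is a finite tree in which each node $n$ carries a set $K_n\in\beta$, and the root carries $K$. Each inner node $n$ also has

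- a $\beta$-safe choice $c_n$ for $K_n$,
- a distribution $\sigma_n(u)\in\mathcal D(c_n(u))$ for each $u\in K_n$, and
- one child $na$ for each $a\in L$, with $K_{na}=\mathrm{Post}(K_n,c_n,a)$.

The plan is *deterministic* if each $\sigma_n(u)$ is concentrated on one action.

Suppose that for every $K\in\beta$ we have a plan $T_K$ whose root is an inner node. These plans define a finite-memory strategy, their *composition*. Its memory is an inner node, initially the root of $T_{\{s,t\}}$. With memory $n$ and in state $u$, it plays $\sigma_n(u)$. If the next label is $a$, the memory becomes $\mathrm{next}(n,a)$. This is $na$ if $na$ is an inner node, and the root of $T_{K_{na}}$ otherwise. The current state always belongs to the set carried by the memory.

For trivial $K$, all successors are trivial, so every choice is $\beta$-safe. In that case we let $T_K$ be any deterministic plan of depth one. It remains to find plans for the nontrivial sets.

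### C.1 Bisimilarity Distance

We adapt the perturbation of [7] by placing the indices in the exponent. Let $q$ be a common denominator of all transition probabilities, and now let $\varepsilon=1/(q+1)$. Then $\sum_{i\ge1}\varepsilon^i=1/q$. Assign distinct positive integers $\mathrm{index}(u,m)$ to the state-action pairs.

For each state $u$ and nonempty $A\subseteq\mathit{Act}(u)$, fix a default action in $A$. Let $p_{u,A}\in\mathcal D(A)$ give probability $\varepsilon^{\mathrm{index}(u,m)}$ to every other $m\in A$, and the remainder, which is positive, to the default. Write $\varphi(u,A)=\sum_mp_{u,A}(m)\,\varphi(u,m)$.

**Proposition 18.** *Let $u\ne v$ and $E\subseteq S$. If $\varphi(u,A)(E)=\varphi(v,A')(E)$, then $\varphi(u,m)(E)=\varphi(v,m')(E)$ for all $m\in A$ and $m'\in A'$.*

*Proof.* Let $m_0\in A$ and $m_0'\in A'$ be the defaults. Since the indices are distinct, $q\,(\varphi(u,A)(E)-\varphi(v,A')(E))$ is a finite sum $\sum_ib_i\varepsilon^i$ with
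$$\begin{aligned}b_0&=q\,\big(\varphi(u,m_0)(E)-\varphi(v,m'_0)(E)\big),\\ b_{\mathrm{index}(u,m)}&=q\,\big(\varphi(u,m)(E)-\varphi(u,m_0)(E)\big)&&(m\in A),\\ b_{\mathrm{index}(v,m')}&=q\,\big(\varphi(v,m'_0)(E)-\varphi(v,m')(E)\big)&&(m'\in A'),\end{aligned}$$
and all other coefficients zero. The $b_i$ are integers of absolute value at most $q$. If $j$ were least with $b_j\ne0$, then
$$\Big|\sum_ib_i\varepsilon^i\Big|>\varepsilon^j\Big(1-q\sum_{i\ge1}\varepsilon^i\Big)=0,$$
where the inequality is strict because the sum on the left is finite. So all $b_i$ vanish. ∎

**Lemma 19.** *If $\{s,t\}\in\beta_{d_{\mathrm{pb}}}$, then some finite-memory strategy achieves $d_{\mathrm{pb}}(s,t)=1$.*

*Proof.* For a node $n$ of a plan, define $R_n=K_n^{\mathsf l}\times K_n^{\mathsf r}$ if $n$ is a leaf, and $R_n=\mathrm{Step}(K_n,c_n,\bigcup_aR_{na})$ otherwise.

Let $K\in\beta$ be nontrivial. A derivation of $\varnothing\in\mathrm{Rel}_\beta(K)$ gives the tree and the choices of a plan $T_K$ whose root has the empty relation. The root is an inner node, as $K^{\mathsf l}\times K^{\mathsf r}\neq\varnothing$. Set $\sigma_n(u)=p_{u,c_n(u)}$ throughout $T_K$.

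Consider the folding of the chain induced by the composition. Its states are pairs $(n,u)$, where $n$ is an inner node and $u\in K_n$. We claim that for $u\in K_n^{\mathsf l}$ and $v\in K_n^{\mathsf r}$,
$$(n,u)\sim(n,v)\quad\text{implies}\quad(u,v)\in R_n.\tag{4}$$

This is vacuous in the plans for trivial sets. In the others, we use induction on the height of $n$. Assume that $(n,u)\sim(n,v)$. Identify each $u'\in\bigcup_aK_{na}$ with the state $(\mathrm{next}(n,\ell(u')),u')$. Bisimilarity partitions $\bigcup_aK_{na}$ into classes $E$, and $\varphi(u,c_n(u))(E)=\varphi(v,c_n(v))(E)$ for each of them.

Let $m\in c_n(u)$ and $m'\in c_n(v)$. By Proposition 18, $\varphi(u,m)$ and $\varphi(v,m')$ give the same mass to each class. Coupling them independently within each class gives a coupling supported on bisimilar pairs $(u',v')$. Such a pair has a common label $a$ and lies in $K^{\mathsf l}_{na}\times K^{\mathsf r}_{na}$. It belongs to $R_{na}$, by definition if $na$ is a leaf and by induction otherwise. Hence $(u,v)\in R_n$, which proves (4).

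Now suppose that $(n,u)\sim(n,v)$ for some left $u$ and right $v$. These states have bisimilar successors, which share their label and therefore their memory. Repeating this, we reach such a pair whose memory is the root of a plan. This contradicts (4), since roots have the empty relation.

Paths from $s$ and $t$ with the same trace end with the same memory, so they never end in bisimilar states. By Theorem 3c and Proposition 5, $d_{\mathrm{pb}}(s,t)=1$. ∎

### C.2 Total Variation Distance

As in Kakutani's theorem [9], we prove singularity by driving the Hellinger affinity to zero. Let $T$ be a plan for $K$ and let $z:K\to[0,\infty)$. Put $z_n=z$ at the root, and
$$z_{na}(v)=\sum_{u,m}z_n(u)\,\sigma_n(u)(m)\,\varphi(u,m)(v)\qquad(v\in K_{na}).$$
Define
$$\mathrm{aff}(z)=\sqrt{z(S^{\mathsf l})\,z(S^{\mathsf r})},\qquad\mathrm{aff}_T(z)=\sum_{n\text{ a leaf of }T}\mathrm{aff}(z_n).$$
The function $\mathrm{aff}_T$ is continuous and monotone. Scaling the left part of $z$ by $\lambda\ge0$ and the right part by $\lambda'\ge0$ multiplies it by $\sqrt{\lambda\lambda'}$.

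Call $z$ *normalised* if both parts are probability distributions. Then the numbers $z_n(S^{\mathsf l})$ and $z_n(S^{\mathsf r})$ form two distributions on the leaves. By the Cauchy–Schwarz inequality, $\mathrm{aff}_T(z)<1$ whenever these two distributions differ.

**Proposition 20.** *Every nontrivial $K\in\beta_{d_{\mathrm{tv}}}$ has a deterministic plan $T_K$ with $\mathrm{aff}_{T_K}(z)\le\frac12\mathrm{aff}(z)$ for all $z:K\to[0,\infty)$.*

*Proof.* Let $z$ be normalised, with parts $x$ and $y$. As $K$ is separable in $\beta$, some test $f$ has $x\cdot f\ne y\cdot f$. This test has the form $P_{\theta_1}\cdots P_{\theta_k}1$, for safe choices $c_1,\dots,c_k$ and labels $a_1,\dots,a_k$. Let $T$ be the deterministic plan that uses these choices and actions along the branch $a_1\cdots a_k$, and has no other inner nodes. At the leaf that ends this branch, the two sides have masses $x\cdot f$ and $y\cdot f$. Hence $\mathrm{aff}_T(z)<1$.

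The open sets $\{z\mid\mathrm{aff}_T(z)<1\}$ therefore cover the compact set of normalised vectors. Take a finite subcover. The minimum of the corresponding functions $\mathrm{aff}_T$ is continuous and less than one, so it is bounded away from one. Since $\beta$ is finite, scaling gives a single $\gamma<1$ with the following property: for all $K'\in\beta$ and $z:K'\to[0,\infty)$, some deterministic plan $T$ for $K'$ satisfies
$$\mathrm{aff}_T(z)\le\gamma\,\mathrm{aff}(z).\tag{5}$$
If $\mathrm{aff}(z)=0$, the plan with a single node will do.

Start with the all-ones vector $\mathbf 1$ on $K$ and the plan with a single node. Replace every leaf $n$ by a plan that satisfies (5) for the vector $\mathbf 1_n$, and repeat. After $j$ rounds, the resulting plan $T$ has $\mathrm{aff}_T(\mathbf 1)\le\gamma^j\mathrm{aff}(\mathbf 1)$. Let $T_K$ be such a plan with $\mathrm{aff}_{T_K}(\mathbf 1)\le\frac12$.

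Any $z$ is bounded entrywise by $z(S^{\mathsf l})$ on the left and by $z(S^{\mathsf r})$ on the right. By monotonicity and scaling, $\mathrm{aff}_{T_K}(z)\le\mathrm{aff}(z)\,\mathrm{aff}_{T_K}(\mathbf 1)\le\frac12\mathrm{aff}(z)$. ∎

**Lemma 21.** *If $\{s,t\}\in\beta_{d_{\mathrm{tv}}}$, then some deterministic finite-memory strategy achieves $d_{\mathrm{tv}}(s,t)=1$.*

*Proof.* The roots of the plans in Proposition 20 are inner nodes, since a single node leaves the affinity unchanged. Take their composition.

Let $F_j$ be the finite set of traces after which it completes its $j$-th plan, with $F_0=\{\ell(s)\}$. The cylinders of the words in $F_j$ partition $\ell(s)L^\omega$. For $w\in F_j$, let $z_w(u)$ be the probability of producing $w$ and ending in $u$, starting from $s$ if $u$ is a left state and from $t$ otherwise. By Proposition 20 and induction on $j$,
$$\sum_{w\in F_j}\sqrt{\Pr\nolimits_s(w)\Pr\nolimits_t(w)}=\sum_{w\in F_j}\mathrm{aff}(z_w)\le2^{-j}.$$
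Consequently, for every $j$,
$$d_{\mathrm{tv}}(s,t)\ge1-\sum_{w\in F_j}\min\{\Pr\nolimits_s(w),\Pr\nolimits_t(w)\}\ge1-2^{-j}.\qquad∎$$

*Proof of Theorem 10.* Assume a, and let $W$ be as in Appendix B. By Lemmas 16 and 17, $W\subseteq B_d(W)$. The Knaster–Tarski theorem gives $W\subseteq\beta_d$, and b follows because $\{s,t\}\in W$. By Lemmas 19 and 21, b implies c, with a deterministic strategy in the case of $d_{\mathrm{tv}}$. Finally, c implies a trivially. ∎
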